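# Sharp criterion for the validity of the annealed approximation in dense oscillator networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the annealed approximation gives the correct steady-state pattern of identical oscillators with competing attractive and repulsive couplings on a dense random network. The answer depends on one number, the largest eigenvalue $\gamma$ of the mean coupling matrix in units of the link noise. If $\gamma\to\infty$, every stable state of the quenched system converges to the annealed pattern. If $\gamma$ stays bounded, no stable state contains a macroscopic phase cluster. For a mean degree of order $N^\alpha$ and a degree spread of order $N^\beta$, the approximation is therefore exact at the transition if and only if $\beta>\alpha/2$, and in the incoherent phase if and only if $\beta>3\alpha/4$. This proves the failure previously observed in simulations of Erdős–Rényi networks. It also shows that a vanishingly small relative degree heterogeneity restores the annealed two-cluster state.

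## Introduction

The annealed approximation (AA) replaces each link of a network by a linking probability fixed by the degrees of its endpoints [1]. It is expected to work best on dense networks, where each node averages over many neighbors.

Um, Hong and Park [2] found that this expectation can fail in an incoherent phase. They studied the two-peak model of Hong and Martens [3], with attractive links forming an Erdős–Rényi (ER) network. The annealed model has two antipodal clusters sorted by degree, whereas their simulations of the quenched model showed scattered phases. The evidence on the quenched side was numerical and heuristic. It left open whether clustered states could be reached from other initial conditions, and on which dense networks the failure occurs.

The closest rigorous results concern the ordered phase. Bandeira, Boumal and Voroninski [4] showed that all stable states approach a planted sign pattern when the signal-to-noise ratio diverges; see also Ref. [5]. Building on Ref. [6], McRae [7] obtained the optimal threshold for exact synchronization of random signed networks. In these random models the signal has the same strength at every node. In the incoherent phase, by contrast, the signal vanishes at a threshold degree and competes with a much stronger repulsion. Moreover, the loss of exact synchronization does not by itself exclude a macroscopic cluster. That the states are not collinear at a finite signal-to-noise ratio is predicted by replica and cavity calculations for vector spins [8, 9].

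In this study we prove a necessary and sufficient condition for the validity of the AA on random networks with prescribed expected degrees. It covers both phases and the transition, and it applies to all stable states at once. We first state the criterion and its consequences, and then derive the two-cluster state. The counting and stability estimates are proved in Methods.

## Two-peak model on heterogeneous dense networks

The model is
$$
\dot\phi_i=\frac{J_+-J_-}{N}\sum_{j=1}^N(b_{ij}-\Delta)\sin(\phi_j-\phi_i),\qquad \Delta=\frac{-J_-}{J_+-J_-}\in(0,1),
\tag{1}
$$
where $b_{ij}=b_{ji}$ equals 1 on a link with coupling $J_+>0$ and 0 on a link with coupling $J_-<0$. We write $z_i=e^{{\rm i}\phi_i}$, $\langle f\rangle=N^{-1}\sum_if_i$ and $\|f\|=\langle|f|^2\rangle^{1/2}$. Products of vectors are taken componentwise.

The attractive links are drawn independently, as in the Chung–Lu ensemble [10]:
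$$
\mathbb P(b_{ij}=1)=p\,w_iw_j\quad(i<j),\qquad w_i=1+\varepsilon x_i .
\tag{2}
$$
The parameters $p$, $\Delta$ and $\varepsilon\ge0$ may depend on $N$. For a fixed constant $K$ we assume the following.

* The network is dense: $Np/\ln N\to\infty$, $p\le1-1/K$ and $\varepsilon\to0$.
* The numbers $x_i$ satisfy $\langle x\rangle=0$, $\langle x^2\rangle=1$ and $|x_i|\le K$.
* An interval of length $t\ge N^{-1/2}$ contains at most $KtN$ of the $x_i$.

The ER network is the case $\varepsilon=0$. The degrees $k_i=\sum_{j\ne i}b_{ij}$ have mean close to $Np$ and variance close to $(Np\varepsilon)^2+Np(1-p)$. The ensemble thus realizes the scaling of Ref. [2],
$$
\langle k\rangle\propto N^\alpha,\qquad \sqrt{\langle k^2\rangle-\langle k\rangle^2}\propto N^\beta,
\tag{3}
$$
for all $0<\alpha\le1$ and $\alpha/2\le\beta<\alpha$.

Throughout, $N$ is large, and "w.h.p." means with probability tending to one. The positive constants $c$ and $C$ may change between lines. They depend only on $K$ and, where these appear, on the bounds $\Gamma$ and $L$ introduced below.

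Let $\sigma=\sqrt{Np(1-p)}$. After a rescaling of time, the coupling matrix of Eq. (1) is
$$
M=A+W,\qquad A=\frac{p\,ww^T-\Delta\mathbf 1\mathbf 1^T}{\sigma},\qquad W_{ij}=\frac{b_{ij}-pw_iw_j}{\sigma}\quad(i\neq j).
\tag{4}
$$
The diagonal does not affect the dynamics, and we set $W_{ii}=0$. The entries $W_{ij}$ are centered, are bounded by $1/\sigma$, and have variance $(1+o(1))/N$. For such a matrix, $\|W\|_{\rm op}\le2\sqrt2+\delta+O_\delta(\sqrt{\ln N}/\sigma)$ w.h.p. for any fixed $\delta>0$ [11]. We may therefore assume $\|W\|_{\rm op}\le3$.

We call a state *stable* if it is an equilibrium with no linearly growing mode. With $Z={\rm diag}(z_i)$ and $\Lambda={\rm diag}(\lambda_i)$, this means
$$
(Mz)_i=\lambda_iz_i\quad(\lambda_i\in\mathbb R),\qquad \Lambda-{\rm Re}(Z^\dagger MZ)\succeq0 .
\tag{5}
$$
Equation (1) is an analytic gradient flow on a torus, so almost every initial condition converges to such a state [12]. The diagonal of the matrix inequality gives $\lambda_i\ge A_{ii}\ge-1/2$, and hence
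$$
\langle|\lambda|\rangle\le\langle\lambda\rangle+1 .
\tag{6}
$$

## Annealed approximation and its range of validity

The AA replaces $M$ by
$$
M^{\rm A}=\frac1\sigma\left(\frac{kk^T}{N\langle k\rangle}-\Delta\mathbf 1\mathbf 1^T\right).
$$
We define the *annealed pattern* $y^{\rm A}$ as any maximizer of $y^TM^{\rm A}y$ over $[-1,1]^N$. Unless all degrees coincide, the maximum is positive, as the trial vector $y\propto k-\langle k\rangle$ shows. We may then take $\langle ky^{\rm A}\rangle>0$, and first-order optimality gives
$$
y_i^{\rm A}={\rm sgn}(k_i-k^*)\quad(k_i\ne k^*),\qquad \frac{k^*}{N}\frac{\langle ky^{\rm A}\rangle}{\langle k\rangle}=\Delta\langle y^{\rm A}\rangle .
\tag{7}
$$
These are the two-cluster solution and the self-consistency equation of Ref. [2].

We measure the error of the AA in a quenched state $z$ by
$$
D(z)=\min_\Phi\|z-e^{{\rm i}\Phi}y^{\rm A}\|^2\ \ge\ \min_\Phi\langle\sin^2(\phi-\Phi)\rangle=\frac{1-|\langle z^2\rangle|}{2}.
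\tag{8}
$$
To detect clusters of any kind, we divide the circle into $n$ equal arcs. If $\pi_a$ is the fraction of phases in arc $a$, the relative entropy with respect to the uniform distribution is
$$
I_n(z)=\sum_{a=1}^n\pi_a\ln(n\pi_a).
$$

The range of $A$ lies in the plane spanned by $\mathbf 1$ and $x$. On this plane, with $\theta=\Delta/p$, it is represented by
$$
\frac{Np}{\sigma}\begin{pmatrix}1-\theta&\varepsilon\\ \varepsilon&\varepsilon^2\end{pmatrix}.
$$
The determinant is non-positive, so $A=(\gamma vv^T-\kappa uu^T)/N$ with $\gamma,\kappa\ge0$. Here $u$ and $v$ lie in that plane, $\|u\|=\|v\|=1$, $\langle uv\rangle=0$, and
$$
\gamma=\frac12\sqrt{\frac{Np}{1-p}}\left[1+\varepsilon^2-\theta+\sqrt{(1+\varepsilon^2-\theta)^2+4\theta\varepsilon^2}\right].
\tag{9}
$$

**Theorem.**

*(a) W.h.p., every stable state satisfies $D(z)\le C\gamma^{-1/2}$.*

*(b) Suppose $\gamma\le\Gamma$ for a constant $\Gamma$. For each fixed $n$, w.h.p. every stable state satisfies*
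$$
|\langle z^2\rangle|\le1-c,\qquad I_n(z)\le C,
\tag{10}
$$
*with $c$ and $C$ independent of $n$. In particular, $D(z)\ge c/2$.*

*Thus the annealed pattern is asymptotically exact if and only if $\gamma\to\infty$.*

Part (b) excludes all clusters. Since $I_n\ge\pi_a\ln n-\ln2$, an arc of length $2\pi/n$ holds at most a fraction $C/\ln n$ of the oscillators. By lower semicontinuity of the relative entropy, any limiting phase distribution has a density $\rho$, with $\int\rho\ln(2\pi\rho)\,d\phi\le C$.

### Thresholds for the degree heterogeneity

Fix $\theta$. In Eq. (3) we have $\varepsilon\propto N^{\beta-\alpha}$ if $\beta>\alpha/2$, and $\varepsilon=O(N^{-\alpha/2})$ if $\beta=\alpha/2$. Expanding Eq. (9) gives the following classification.

| Regime | Leading term of $\gamma\sqrt{(1-p)/(Np)}$ | The AA is exact |
|---|---|---|
| Ordered, $\Delta<p$ | $1-\theta$ | always |
| Transition, $\Delta=p$ | $\varepsilon$ | if and only if $\beta>\alpha/2$ |
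| Incoherent, $\Delta>p$ | $\theta\varepsilon^2/(\theta-1)$ | if and only if $\beta>3\alpha/4$ |

The exponent $3/4$ arises because the net repulsion suppresses the uniform mode. The heterogeneity then acts only at second order, and its field $\langle k\rangle\varepsilon^2$ must exceed the link noise $\langle k\rangle^{1/2}$.

For the ER network, $\gamma=(p-\Delta)_+\sqrt{N/[p(1-p)]}$, where $t_\pm=\max(\pm t,0)$. The absence of clusters seen in Ref. [2] for $\Delta\ge p$ therefore holds in every stable state. At fixed $p$, it extends into the ordered side through the whole window $p-\Delta=O(N^{-1/2})$.

## Stable states of the quenched model

Both parts of the theorem rest on the following statement, proved in Methods. It holds for every value of $\gamma$.

**Proposition.** *Fix $L$ and $n$. W.h.p., every stable state with $\langle\lambda\rangle\le L$ satisfies Eq. (10), with constants depending only on $K$ and $L$.*

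Part (b) follows at once, because $\langle\lambda\rangle=z^\dagger Mz/N\le\gamma+3$.

The proposition also covers the other model of Ref. [2], the Watanabe–Strogatz model with repulsive coupling on the network (2). There $A=-pww^T/\sigma$, so $\gamma=0$, and the proof applies unchanged with $-W$ in place of $W$. Its stable states are therefore also free of clusters.

### Convergence to the two-cluster pattern

We need two facts about nonzero real vectors of the form $f=c_0\mathbf 1+c_1x$:
$$
\max_i|f_i|\le C\|f\|,\qquad \frac1N\#\{i:|f_i|\le t\|f\|\}\le Ct\quad(t\ge N^{-1/2}).
\tag{11}
$$
The first follows from $\|f\|^2=c_0^2+c_1^2$ and also holds for complex coefficients. For the second, take $\|f\|=1$. If $|c_1|\le1/(4K)$, all $|f_i|$ exceed $1/2$. Otherwise, $|f_i|\le t$ confines $x_i$ to an interval of length $8Kt$.

We now prove part (a). Since $D\le4$, we may assume that $\gamma$ exceeds a large constant. Define
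$$
Q(f)=\frac{f^\dagger Af}{N}=\gamma|\langle vf\rangle|^2-\kappa|\langle uf\rangle|^2 .
$$
Let $y$ maximize $Q$ over $[-1,1]^N$, and put $Q_*=Q(y)$ and $H=Ay$. Optimality gives $y_iH_i=|H_i|$, so $Q_*=\langle|H|\rangle$. The trial vector $v/\max_i|v_i|$ gives $Q_*\ge c\gamma$.

For a complex vector $f$ with $|f_i|\le1$, define the overlap $r(f)=|\langle Hf\rangle|/Q_*\le1$. Write $f=(\langle Hf\rangle/Q_*)\,y+f'$, so that $y^TAf'=0$. Because $A$ has only one positive eigenvalue, $Q(f')\le0$. This yields the reverse Cauchy–Schwarz inequality
$$
Q(f)\le r(f)^2Q_* .
\tag{12}
$$
Also, for $\Phi=\arg\langle Hf\rangle$, expanding the square gives
$$
\big\langle|H|\,|f-e^{{\rm i}\Phi}y|^2\big\rangle\le2\,[1-r(f)]\,Q_* .
\tag{13}
$$

Let $z$ be stable, with overlap $r$. On the one hand, $\langle\lambda\rangle\le Q(z)+3\le r^2Q_*+3$. On the other hand,
$$
\langle|\lambda|\rangle=\langle|Mz|\rangle\ge|y^TMz|/N\ge rQ_*-3 .
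$$
Combining these bounds with Eq. (6), we obtain
$$
r(1-r)Q_*\le7 .
\tag{14}
$$

If $r\le1/2$, then $r^2Q_*\le7$ and $\langle\lambda\rangle\le10$. The proposition then gives $|\langle z^2\rangle|\le1-c$. We show in Methods that a state with these two properties cannot be stable once $\gamma$ exceeds a constant. Hence $r>1/2$, and $(1-r)Q_*\le14$.

The annealed pattern obeys a similar bound. From $k_i=Npw_i-pw_i^2+\sigma(W\mathbf 1)_i$, we have $k=Np(w+e)$ with $\|e\|\le C\sigma/(Np)\to0$. Therefore
$$
\|M^{\rm A}-A\|_{\rm op}=\frac p\sigma\left\|\frac{(w+e)(w+e)^T}{1+\langle e\rangle}-ww^T\right\|_{\rm op}\le C .
$$
It follows that $Q(y^{\rm A})\ge Q_*-C$, and Eq. (12) gives $[1-r(y^{\rm A})]Q_*\le C$.

Applying Eq. (13) to both $z$ and $y^{\rm A}$, we find a phase $\Phi$ with
$$
\big\langle|H|\,|z-e^{{\rm i}\Phi}y^{\rm A}|^2\big\rangle\le C .
$$
Now separate the nodes with $|H_i|\le t\|H\|$ from the rest. Equation (11) and $\|H\|\ge Q_*\ge c\gamma$ give $D\le Ct+C/(t\gamma)$. The choice $t=\gamma^{-1/2}$ is allowed because $\gamma\le C\sqrt N$, and it proves part (a). ∎

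### Order parameters above the thresholds

The proof shows that, as $\gamma\to\infty$, every stable state approaches $y$ up to a rotation.

In the incoherent phase, $Q(y)\ge0$ implies $|\langle y\rangle|\le\varepsilon/(\sqrt\theta-1)$. For $\beta>3\alpha/4$, the quenched system therefore has $|\langle z\rangle|\to0$ and $|\langle z^2\rangle|\to1$. It consists of two antipodal clusters of asymptotically equal size, one of low degrees and one of high degrees.

At the transition with $\beta>\alpha/2$, $Q(y)$ is proportional to $2\langle y\rangle\langle xy\rangle+O(\varepsilon)$. Take equally spaced $x_i$ as an example. At given $\langle y\rangle$, the largest value of $\langle xy\rangle$ tends to $\frac{\sqrt3}{2}(1-\langle y\rangle^2)$. Maximizing the product gives the quenched value $|\langle z\rangle|\to1/\sqrt3$ in every stable state.

## Summary

For competing couplings on dense random networks, we have shown that the annealed pattern is asymptotically exact precisely when $\gamma\to\infty$. In the incoherent phase this condition reads $\beta>3\alpha/4$, so the failure found on ER networks does not extend to all dense networks. For $\alpha/2<\beta\le3\alpha/4$, the AA is exact at the transition but wrong inside the incoherent phase.

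When $\gamma$ is bounded, the limiting phase distribution has a density with bounded relative entropy. We have not proved that this density is exactly uniform on ER networks with $\Delta\ge p$, as the simulations of Ref. [2] suggest. Uniformity cannot hold for all bounded $\gamma$, since part (a) forces two narrow peaks or one when $\gamma$ is large and fixed. Heavy-tailed degree distributions lie outside our assumptions.

## Methods

Consider a stable state with $\langle\lambda\rangle\le L$. By Eq. (6), $\langle|Az|\rangle\le L+4$. The vector $Az$ is a combination of $\mathbf 1$ and $x$, so the first bound in Eq. (11) gives $\|Az\|\le C\langle|Az|\rangle$. There is thus a constant $R=R(K,L)$ with
$$
\|Az\|\le R,\qquad\|\lambda\|\le R .
\tag{15}
$$

### Comparison with Gaussian couplings

We use Lindeberg's replacement method [13] in a multiplicative form, which controls exponentially small probabilities.

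Let $G$ be a symmetric matrix with independent centered Gaussian entries, of variance $1/N$ off the diagonal and $2/N$ on it. Let $\zeta$ be an independent vector whose components are independent with density $1/(\pi\cosh t)$. Their variance is $\pi^2/4$, so $\|\zeta\|\le2$ w.h.p.

For a fixed array with $|t_{ij}|\le1$, put $U_i(W)=\sum_jt_{ij}W_{ij}$. We claim that, for fixed $\eta>0$,
$$
\mathbb P\big(U(W)+\eta\zeta\in E\big)\le e^{o(N)}\,\mathbb P\big(U(G)+\eta\zeta\in E\big),
\tag{16}
$$
uniformly in the array and in the Borel set $E\subset\mathbb R^N$.

The density of $U(W)+\eta\zeta$ at a point $h$ is $\mathbb E\Psi$, where
$$
\Psi=\prod_i\frac1{\pi\eta\cosh[(h_i-U_i)/\eta]} .
$$
Regard $\Psi$ as a function of one entry $\tau=W_{ij}=W_{ji}$, with the others fixed. Only two factors depend on $\tau$, and the first three derivatives of $\ln\cosh$ are bounded. Hence $|\Psi^{(l)}(\tau)|\le C_\eta\Psi(0)e^{C_\eta|\tau|}$ for $l\le3$.

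Both $W_{ij}$ and $G_{ij}$ have mean zero, variance $(1+o(1))/N$ and third absolute moment $o(1/N)$. Taylor's formula shows that the average over either one equals
$$
\Psi(0)+\frac{\Psi''(0)}{2N}+o(1/N)\,\Psi(0).
$$
Each off-diagonal replacement thus changes the density by a factor $1+o(1/N)$. Each diagonal replacement changes it by a factor $1+O(1/N)$. The product of all these factors is $e^{o(N)}$, which proves Eq. (16).

### Absence of nearly collinear stable states

Here we prove the first bound of the proposition. Stability of a collinear state forces its local fields to obey a sum rule, and a counting argument shows that no sign pattern obeys it.

Let $\nu_f$ be the empirical distribution of a real vector $f$. Let $d$ be the Wasserstein-1 distance, so that $d(\nu_f,\nu_{f'})\le\langle|f-f'|\rangle$. The set $\mathcal P$ of distributions with second moment at most $R^2$ is compact under $d$.

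We use Pastur's theorem [14]. If $\Lambda$ is deterministic and $\nu_\lambda\to\nu$, the spectral distribution of $\Lambda-W$ converges in probability to the free convolution $\tilde\nu$ of $\nu$ with the semicircle law. Its Stieltjes transform satisfies
$$
m(\xi)\equiv\int\frac{d\tilde\nu(t)}{t-\xi}=\int\frac{d\nu(\lambda)}{\lambda-\xi-m(\xi)},\qquad{\rm Im}\,\xi>0 .
\tag{17}
$$
The theorem applies because the entries of $W$ tend to zero uniformly, and equalizing their variances changes $W$ by $o(\sqrt N)$ in Frobenius norm.

The law $\tilde\nu$ depends continuously on $\nu$ and has second moment at most $R^2+1$. The function $F(\nu)=\int t_-\,d\tilde\nu(t)$ is therefore continuous on $\mathcal P$, and the set $\mathcal K=\{\nu\in\mathcal P:F(\nu)=0\}$ is compact.

*Step 1: a uniform spectral law.* We claim that, in probability,
$$
\sup_{\|\lambda\|\le R}\left|N^{-1}{\rm tr}(\Lambda-W)_--F(\nu_\lambda)\right|\to0 .
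\tag{18}
$$
For fixed $\lambda$, the normalized trace is a convex function of the independent entries of $W$, with Lipschitz constant $\sqrt{2/N}$. Each entry lies in an interval of length $1/\sigma$. By Talagrand's inequality, used as in Ref. [15], the normalized trace deviates from its median by more than $t$ with probability at most $4e^{-N\sigma^2t^2/8}$.

Pastur's theorem, applied along subsequences, and the bound on second moments show that the median is $F(\nu_\lambda)+o(1)$ uniformly in $\lambda$. The ball $\|\lambda\|\le R$ has a $t$-net of at most $(1+2R/t)^N$ points. Since $\sigma\to\infty$, a union bound covers this net. Both terms in Eq. (18) are uniformly continuous in $\lambda$, so the claim follows.

*Step 2: a sum rule.* For every $\nu\in\mathcal K$ there is $\chi\in(0,1]$ such that
$$
\nu\big((\chi,\infty)\big)=1,\qquad\int\frac{d\nu(\lambda)}{\lambda-\chi}=\chi .
\tag{19}
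$$
Relations of this type are familiar from vector spin glasses [16] and free convolution [17]. To derive Eq. (19), take the imaginary part of Eq. (17), which gives
$$
\int\frac{d\nu(\lambda)}{|\lambda-\xi-m(\xi)|^2}\le1 .
$$
Since $\tilde\nu$ is supported on $[0,\infty)$, $m$ extends continuously to real $\xi<0$, where it is positive and increasing. The last inequality extends there by Fatou's lemma, and Eq. (17) extends by uniform integrability. In particular, $m\le1$.

Set $\chi=m(0^-)$. As $\xi$ runs over the negative axis, $\omega=\xi+m(\xi)$ runs over $(-\infty,\chi)$. Integrating $\int(\lambda-\omega)^{-2}d\nu\le1$ over bounded intervals of $\omega$ shows that $\nu$ has no mass on $(-\infty,\chi]$. Monotone convergence in Eq. (17) then gives Eq. (19).

*Step 3: counting sign patterns.* For $s\in\{\pm1\}^N$ and a real vector $f=c_0\mathbf 1+c_1x$ with $\|f\|\le R$, define
$$
\ell_i=s_i\,[f_i+(Ws)_i].
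$$
We claim that there is $\delta_0>0$, depending only on $K$ and $R$, such that w.h.p.
$$
d(\nu_\ell,\mathcal K)>\delta_0\qquad\text{for all such }s\text{ and }f .
\tag{20}
$$
We use a first-moment count, conditioning on a Gaussian variable shared by all fields, as in the treatment of gapped Ising states by McKenna and Wu [18]. They show that the expected number of states with a small gap is exponentially large, so the sum rule is needed in addition to the gap.

Fix $f$ and $\nu\in\mathcal K$, with $\chi$ as in Eq. (19). Let $\delta=\tau^3$, where $\tau\in(0,1)$ will be chosen below. For each $s$, the vector $Gs$ has the law of $g+as$. Here $g$ is a standard Gaussian vector, and $a$ is an independent centered Gaussian number of variance $1/N$. Put $Y_i=f_i+g_i+\delta\zeta_i$. Equation (16) with $\eta=\delta$ gives
$$
\mathbb E\,\#\{s:d(\nu_\ell,\nu)\le\delta\}\le e^{o(N)}\,\mathbb E\,\mathcal N,\qquad \mathcal N=\#\{s:d(\nu_{a+sY},\nu)\le3\delta\}.
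\tag{21}
$$

Condition on $a$, and define
$$
t=\tau+(a-\chi)_+,\qquad B(\lambda)=\frac{(\lambda-\chi)_+}{(\lambda-\chi)_++t}.
$$
This weight has two useful properties. First, by Eq. (19),
$$
\int\ln B\,d\nu=-\int\ln\Big(1+\frac t{\lambda-\chi}\Big)d\nu\ge-t\chi .
$$
Second, for every real $Y$,
$$
B(a+Y)+B(a-Y)\le1 .
\tag{22}
$$
Indeed, $B$ is non-decreasing and $a\le\chi+t$, so it suffices to check Eq. (22) with $a$ replaced by $\chi+t$. For $|Y|\le t$, it follows from the concavity of $B$ on $[\chi,\infty)$ and from $B(\chi+t)=1/2$. For $|Y|>t$, one of the two terms vanishes.

The function $\ln(B+\tau)$ has Lipschitz constant at most $\tau^{-2}$. Each $s$ counted by $\mathcal N$ therefore satisfies $\prod_i[B(a+s_iY_i)+\tau]\ge e^{-N(t\chi+3\tau)}$. Summing over all $s$, we get
$$
\mathcal N\le e^{N(t\chi+3\tau)}\prod_i\big[B(a+Y_i)+B(a-Y_i)+2\tau\big].
$$

If $|a|\le\chi/2$ and $|Y_i|\le\chi/2$, both values of $B$ vanish. Since $|f_i|\le C$, we have $\mathbb P(|Y_i|\le\chi/2)\ge q$ for some $q>0$ depending only on $\chi$, $K$ and $R$. The $Y_i$ are independent, so
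$$
\mathbb E[\mathcal N\mid a]\le\exp\Big\{N\big[6\tau+\chi(a-\chi)_+-q\,\mathbb 1_{|a|\le\chi/2}\big]\Big\}.
$$
Using $\chi(a-\chi)_+\le a^2/4$ and integrating against the density $\sqrt{N/2\pi}\,e^{-Na^2/2}$, we obtain
$$
\mathbb E\,\mathcal N\le\sqrt2\,e^{6\tau N}\big(e^{-qN}+2e^{-\chi^2N/16}\big).
$$
For $6\tau<\min(q,\chi^2/16)$, the left side of Eq. (21) is thus exponentially small.

This choice gives a radius $\delta(\nu)$ independent of $f$. Cover $\mathcal K$ by finitely many balls with centers $\nu_j$ and radii $\delta(\nu_j)/3$, and let $\delta_0$ be the smallest radius. A union bound over the $\nu_j$ and over a finite $\delta_0$-net of coefficients $(c_0,c_1)$ proves Eq. (20).

*Step 4: application to a stable state.* Rotate the phases so that $\langle z^2\rangle\ge0$, and let $s_i=\pm1$ be the sign of $\cos\phi_i$. Then
$$
\varrho\equiv\|z-s\|\le\big(1-|\langle z^2\rangle|\big)^{1/2}.
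$$
Take $f={\rm Re}(Az)$ in Step 3. Equation (5) gives
$$
\ell_i-\lambda_i=\lambda_i(|\cos\phi_i|-1)+s_i\,[W(s-{\rm Re}\,z)]_i ,
$$
so $d(\nu_\ell,\nu_\lambda)\le(R+3)\varrho$.

By stability, $\Lambda-{\rm Re}(Z^\dagger WZ)$ is bounded below by $-(\kappa/N)\,{\rm Re}(Z^\dagger uu^TZ)$, which has rank at most two. It therefore has at most two negative eigenvalues. Each is at least $-4$, because $\lambda_i\ge-1/2$ and $\|W\|_{\rm op}\le3$.

Let $S={\rm diag}(s_i)$. The matrix $\Lambda-{\rm Re}(Z^\dagger WZ)$ differs from $S(\Lambda-W)S$ by at most $6\varrho\sqrt N$ in Frobenius norm. Hence $N^{-1}{\rm tr}(\Lambda-W)_-\le6\varrho+8/N$, and Eq. (18) gives $F(\nu_\lambda)\le6\varrho+o(1)$.

If $\varrho$ were below a sufficiently small constant, compactness of $\mathcal P$ would give $d(\nu_\lambda,\mathcal K)\le\delta_0/2$. We would also have $d(\nu_\ell,\nu_\lambda)\le\delta_0/2$, contradicting Eq. (20). Thus $1-|\langle z^2\rangle|\ge c$. ∎

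### Entropy of the phase distribution

We turn to the second bound of the proposition. Since $I_n\le\ln n$, we may assume that $n$ exceeds a constant.

Put $\eta=\pi/n$, and move each phase to the center of its arc. The resulting grid state $\hat z$ still satisfies $1-|\langle\hat z^2\rangle|\ge c$, with a smaller $c$. Choose $\hat f$ with $\|\hat f-Az\|\le\eta$ from a fixed finite net of complex combinations of $\mathbf 1$ and $x$. Equations (5) and (15) give
$$
\big\|{\rm Im}(\hat z^*\hat f)+U(W)\big\|\le(R+4)\eta,\qquad U_i(W)=\sum_jW_{ij}\sin(\hat\phi_j-\hat\phi_i).
\tag{23}
$$

We bound the probability of Eq. (23) for fixed $\hat z$ and $\hat f$. For a real vector $\psi$ with $\sum_i\psi_i=0$,
$$
{\rm Var}\big[\psi^TU(G)\big]=\frac1N\sum_{i<j}\sin^2(\hat\phi_i-\hat\phi_j)(\psi_i-\psi_j)^2=\sum_id_i\psi_i^2+\frac1{2N}\Big|\sum_i\psi_i\hat z_i^2\Big|^2,
$$
where $d_i=N^{-1}\sum_j\sin^2(\hat\phi_i-\hat\phi_j)\ge c/2$. The projection of $U(G)$ onto $\mathbf 1^\perp$ therefore has density at most $C^{N-1}$. Adding the independent vector $\eta\zeta$ does not increase this bound.

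A Euclidean ball of radius $(R+6)\eta\sqrt N$ in $\mathbf 1^\perp$ has volume at most $(C\eta)^{N-1}$. By Eq. (16), the event (23) thus has probability at most $(C_1/n)^Ne^{o(N)}$, with $C_1\ge1$ independent of $n$.

There are at most $(N+1)^n$ histograms. A histogram with relative entropy $I_n$ is realized by at most $n^Ne^{-NI_n}$ grid states. The probability that Eq. (23) holds for some such $\hat z$ and $\hat f$ with $I_n>\ln C_1+1$ is therefore at most $e^{-N+o(N)}$. This completes the proof of the proposition. ∎

### Instability of non-collinear states at large $\gamma$

It remains to show that a stable state with $\langle\lambda\rangle\le10$ and $1-|\langle z^2\rangle|\ge c_*$ can exist only if $\gamma\le C$. Here $c_*$ is the constant given by the proposition for $L=10$.

Let $\mathbf e_i=(\cos\phi_i,\sin\phi_i)^T$. We first show that every real $2\times2$ matrix $T$ satisfies
$$
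\frac1N\sum_i\big|(v_iI-u_iT)\,\mathbf e_i\big|\ge c .
\tag{24}
$$

Since $\langle\mathbf e\mathbf e^T\rangle\succeq(c_*/2)I$, at least a fraction $c_*/4$ of the nodes have $|T\mathbf e_i|^2\ge(c_*/4)\|T\|_{\rm op}^2$. By Eq. (11), at least half of these nodes have $|u_i|\ge c$. The left side of Eq. (24) is therefore at least $c\|T\|_{\rm op}-1$, which settles the case of large $\|T\|_{\rm op}$.

For $\|T\|_{\rm op}\le C$, let $\mu_1$ and $\mu_2$ be the real parts of the eigenvalues of $T$. Then
$$
\big|(v_iI-u_iT)\,\mathbf e_i\big|\ge c\,|\det(v_iI-u_iT)|\ge c\,|v_i-\mu_1u_i|\,|v_i-\mu_2u_i| .
$$
Both vectors $v-\mu_1u$ and $v-\mu_2u$ have norm at least one. By Eq. (11), both factors exceed a positive constant on at least half of the nodes. This proves Eq. (24).

The two rows of $T$ can be chosen independently. Hence one of $v\cos\phi$ and $v\sin\phi$ lies at distance at least $c/2$, in the norm $\langle|\cdot|\rangle$, from the span of $u\cos\phi$ and $u\sin\phi$. By $\ell^1$–$\ell^\infty$ duality, there is a real vector $\psi$ with
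$$
|\psi_i|\le1,\qquad\langle u\psi z\rangle=0,\qquad|\langle v\psi z\rangle|\ge c/2 .
$$
This perturbation does not feel the repulsive term, however large $\kappa$ is. Testing the matrix inequality in Eq. (5) with $\psi$ gives
$$
\gamma c^2/4\le Q(\psi z)\le\langle|\lambda|\rangle+3\le14 .
$$
Thus $\gamma\le C$, as required. ∎
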